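\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{{\rm O}}
\newcommand{\vol}{{\rm vol}}

\title[The converse problem for the trace formula]
{The converse problem for the trace formula \\ of definite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a definite special unitary group in $n$ variables over $\Q$, with $n$ odd.  We ask whether a unitary spectrum must be automorphic if its Hecke traces, in all weights and at almost all split primes, are sums of orbital integrals over rational conjugacy classes.  For a normalized Hecke operator of denominator $Y$, the geometric side of the trace formula has total mass $\gg Y^{(n-1)/2}$.  We show that the answer is yes if the coefficients differ from the true ones by total mass $o(1)$.  The main theorem says that for $n>1500$ the answer is no if they may differ by total mass $O(Y^3)$, the coefficient of the identity being left free.  In fact every tempered system of Satake parameters, and many which violate the Ramanujan bound at every prime, then occur in such a spectrum, with positive integer multiplicities.
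\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an imaginary quadratic field, and let $G$ be the special unitary group of a positive definite Hermitian space over $E$ of odd dimension $n\geq 3$.  Fix a compact open subgroup $K=\prod_pK_p$ of $G(\A_f)$, and give it volume $1$.  Let $S$ be a finite non-empty set of primes outside of which $E$ is unramified and $K_p$ is hyperspecial.  Let $\PP$ be the set of primes $p\notin S$ which split in $E$.  For $p\in\PP$ we choose a prime $\mathfrak p\mid p$ of $E$, and use it to identify $K_p\subset G(\Q_p)$ with ${\rm SL}_n(\Z_p)\subset{\rm SL}_n(\Q_p)$.  Let $\HH$ be the restricted tensor product of the spherical Hecke algebras at the primes of $\PP$.  Its elements are regarded as functions on $G(\A_f)$, with component $\mathbb I_{K_p}$ at each $p\notin\PP$.

For a dominant weight $\lambda$ of $G(\R)={\rm SU}(n)$, let $\chi_\lambda$ and $d_\lambda$ be the character and the dimension of the irreducible representation $V_\lambda$.  The algebra $\HH$ acts on the finite-dimensional space of $G(\Q)$-equivariant maps $G(\A_f)/K\to V_\lambda$.  Let $X^G_\lambda$ be the multiset of characters of $\HH$ occurring there, and write $\widehat h(x)$ for the value of a character $x$ at $h\in\HH$.  The trace formula is the identity
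$$
\sum_{x\in X^G_\lambda}\widehat h(x)=\sum_\gamma a^G(\gamma)\,\chi_\lambda(\gamma)\,\OO_\gamma(h).
$$
Here $\gamma$ runs over the conjugacy classes of $G(\Q)$, and
$$
a^G(\gamma)=\vol\big(G_\gamma(\Q)\backslash G_\gamma(\A_f)\big),\qquad
\OO_\gamma(h)=\int_{G_\gamma(\A_f)\backslash G(\A_f)}h(g^{-1}\gamma g)\,dg .
$$
We use the same measures for $\gamma$ and $\gamma^{-1}$, and we take $\OO_1(h)=h(1)$.  For a given $h$, only finitely many $\OO_\gamma(h)$ are non-zero.

Call a character of $\HH$ {\em unitary} if at each $p\in\PP$ it comes from an irreducible unitary spherical representation.

\begin{defn}
A {\em spectrum} is a family $X=(X_\lambda)$ of finite multisets of unitary characters of $\HH$.  Let $a$ be a complex function on the conjugacy classes of $G(\Q)$.  We say that $X$ {\em satisfies a trace formula with coefficients $a$} if, for all $\lambda$ and all $h\in\HH$,
$$
\sum_{x\in X_\lambda}\widehat h(x)=J_\lambda(a,h):=\sum_\gamma a(\gamma)\,\chi_\lambda(\gamma)\,\OO_\gamma(h).
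$$
\end{defn}

The starting point for this paper is the global argument of Clozel \cite{Cl90}, Labesse \cite{Lab90} and Haines \cite{H09} for cyclic base change.  It uses that the global coefficients in two trace formulas match, but it never uses their values.  Beyond the cyclic case there is no twisted formula available for comparison.  Langlands has proposed to reach the remaining cases of functoriality, and with them the Ramanujan conjecture, by an analytic study of the geometric side (\cite{La04}, \cite{FLN}).  It is therefore natural to ask whether a geometric expansion certifies that a spectrum is automorphic, as functional equations do in the converse theorems for $L$-functions, and how accurately its coefficients must be known.

We measure accuracy as follows.  The double cosets in $\HH$ are indexed by finitely supported families $\mu=(\mu_p)_{p\in\PP}$ of dominant coweights of ${\rm SL}_n$.  Let $h_\mu$ be the characteristic function of the double coset, divided by the square root of its volume $\deg\mu$.  Define the {\em denominator} of $\mu$, and the {\em mass} of $a$ at $\mu$, by
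$$
Y(\mu)=\prod_p p^{\,\mu_{p,1}-\mu_{p,n}},\qquad
\|a\|_\mu=\sum_{\gamma\neq1}|a(\gamma)|\,\OO_\gamma(h_\mu).
$$
By the trace formula for $\lambda=0$ and the equidistribution of Hecke points \cite{COU}, as $Y(\mu)\to\infty$ the true coefficients satisfy
$$
\|a^G\|_\mu\sim(\deg\mu)^{1/2}\geq Y(\mu)^{(n-1)/2}.
$$
An easy argument gives a converse theorem when the error is very small.

\begin{theorem}\label{rigid}
Suppose $X$ satisfies a trace formula with coefficients $a$, and $\|a-a^G\|_\mu\to0$ as $Y(\mu)\to\infty$.  Then $X=X^G$.
\end{theorem}

Our main result is that this breaks down completely if the error may be a fixed power of the denominator, with an exponent independent of $n$.  Call a unitary character of $\HH$ {\em nearly tempered} if at each $p\in\PP$ its Satake parameter has a representative whose eigenvalues have absolute values $p^{s},1,\dots,1,p^{-s}$, where $0\leq s=s_p\leq1/2$.

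\begin{theorem}\label{main}
Suppose $n>1500$, and suppose $S$ contains all primes up to a certain bound $p_0(n)$.  For each $\lambda$ let $\sigma_\lambda$ be any nearly tempered character of $\HH$.  Then there is a spectrum $X$ with $X_\lambda\supseteq X^G_\lambda\sqcup\{\sigma_\lambda\}$ for all $\lambda$, which satisfies a trace formula with real coefficients $a$ such that
$$
\|a-a^G\|_\mu\ll_n Y(\mu)^3 .
$$
\end{theorem}

The relative error in the geometric side is thus $O(Y^{-(n-7)/2})$, and the identity holds exactly for every weight and every $h\in\HH$.  Only countably many characters are automorphic, whereas $\sigma_\lambda$ may be any tempered character, or a complementary series with $s_p=1/4$ at every $p\in\PP$.  Consequently, exhibiting a candidate functorial lift inside such a trace formula says nothing about its automorphy.  An argument which is insensitive to changes of this size in the coefficients, and to the value of $a(1)$, cannot exclude complementary series.

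We should be clear about what is not proved.  We obtain no new case of base change; the theorem is an obstruction to one way of seeking it.  It does not apply to arguments which use the exact arithmetic form of $a^G$.  The test functions are fixed at the primes outside $\PP$.  Finally, our construction increases $a(1)$ by an integer, and we do not know whether this can be avoided.  No attempt has been made to optimize the numbers $3$ and $1500$.

\medskip

The proof builds the two sides of a new trace formula in alternation.  In weight $\lambda$ we choose $Nd_\lambda$ characters whose traces are correct for all operators of small denominator.  For an operator of large denominator, the errors left by the small weights are absorbed by rational classes having exactly that denominator.  These classes disturb the large weights, but so little that the disturbance can be built into the later choices of characters.  The main difficulty is that each class also contributes to infinitely many other Hecke operators, so that errors might accumulate along long chains of coweights.  We prevent this by choosing classes which are split at every prime of their denominator, and by proving a bound for orbital integrals at the remaining primes which loses no power of $p$.

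\medskip

The closest earlier results known to us are on the side of rigidity.  Bhagwat and Rajan \cite{BR} and Kelmer \cite{Ke} prove multiplicity one theorems for spectra which are already known to come from lattices.  Adve \cite{Ad} proves a converse theorem for the spectra of hyperbolic surfaces, in which the hypothesis concerns products of automorphic forms and not traces.  Successive correction is a familiar way to construct exotic solutions; compare the Fourier non-uniqueness pairs of Kulikov, Nazarov and Sodin \cite{KNS}.  The role of our examples is like that of the Beurling systems in \cite{DMV}.  Integer multiplicities are supplied by a theorem of Kane \cite{Ka} on designs.

\medskip

The paper is arranged as follows.  Section \ref{prelim} fixes notation and proves Theorem \ref{rigid}.  Section \ref{local} bounds orbital integrals, and section \ref{classes} constructs the rational classes.  Section \ref{interp} solves the finite problems which arise on the two sides of the formula.  Section \ref{final} carries out the induction.

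\section{Hecke algebras and other preliminaries}\label{prelim}

\subsection{Basic notation}

A dominant coweight of ${\rm SL}_n$ is a sequence of integers $\mu_1\geq\dots\geq\mu_n$ with sum $0$.  Put
$$
\varpi^\mu={\rm diag}(p^{-\mu_1},\dots,p^{-\mu_n}),\qquad |\mu|=\mu_1-\mu_n,\qquad
\langle\mu,\rho\rangle=\sum_{j=1}^{n-1}(\mu_1+\dots+\mu_j).
$$
Then $|\mu|\geq2$ if $\mu\neq0$, and $K_p\varpi^\mu K_p$ has volume at least $p^{2\langle\mu,\rho\rangle}$.  We write $\leq$ for the dominance order, and $\mu^*=(-\mu_n,\dots,-\mu_1)$.  These notations extend to families prime by prime, and $\kappa\leq\mu$ implies $Y(\kappa)\leq Y(\mu)$.  We write $\mu=\nu\oplus\kappa$ if $\mu=\nu+\kappa$ and the families $\nu,\kappa$ have disjoint supports.  In that case $Y(\mu)=Y(\nu)Y(\kappa)$.

Set
$$
\tau(\mu)=\prod_p(1+|\mu_p|)^C ,
$$
where $C=C(n)$ is large enough for Lemma \ref{bases} and Proposition \ref{exist} below.  The divisor bound gives $\tau(\mu)\ll Y(\mu)^\epsilon$.  Since $Y(\mu)$ is a powerful number, it also gives
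\begin{equation}\label{countmu}
\#\{\mu : Y(\mu)\leq Z\}\ll Z^{1/2+\epsilon}.
\end{equation}
For the weights of ${\rm SU}(n)$ we have
\begin{equation}\label{countlambda}
\#\{\lambda : d_\lambda\leq Z\}\ll Z^{3/n},\qquad \|\lambda\|\ll d_\lambda^{1/(n-1)} .
\end{equation}
The first bound holds because $\sum d_\lambda^{-s}$ converges for $s>2/n$ (\cite{LL}, Theorem 5.1).  The second follows from Weyl's dimension formula, as each simple root occurs in at least $n-1$ positive roots.  The implied constants here depend only on $n$ and $\epsilon$.

\subsection{Two bases of the Hecke algebra}

Let $\Omega$ be the space of tempered characters of $\HH$.  It is a product of quotients of compact tori, so it is compact and path-connected.  The Plancherel measure $dx$ is a probability measure on $\Omega$ with $\int\widehat h\,dx=h(1)$, and the functions $\widehat h_\mu$ are orthonormal for it.

Let $z_\mu\in\HH$ be the function whose Satake transform at each $p$ is the sum over the Weyl orbit of $\mu_p$; these are the Bernstein functions of \cite{H09}, at hyperspecial level.  They are real-valued, and $z_\mu(g^{-1})=z_{\mu^*}(g)$.  A linear form $L$ on a span of functions $z_\mu$ will be called {\em Hermitian} if $L(z_{\mu^*})=\overline{L(z_\mu)}$, or equivalently $L(h_{\mu^*})=\overline{L(h_\mu)}$.  Unitary characters are Hermitian.

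\begin{lemma}\label{bases}
On $\Omega$ we have $|\widehat z_\mu|\leq\tau(\mu)$ and $|\widehat h_\mu|\leq\tau(\mu)$.  There are at most $\tau(\mu)$ families $\kappa\leq\mu$, and $h_\mu$ is a linear combination of the corresponding $z_\kappa$ with coefficients of absolute value at most $\tau(\mu)$.
\end{lemma}

\begin{proof}
We may work at one prime, with $\mu\neq0$.  The count is clear, and $|\widehat z_\mu|\leq n!$.  By \cite{Mac}, Chapter V, the function $\widehat h_\mu$ is the Hall--Littlewood polynomial $P_\mu(\,\cdot\,;p^{-1})$ multiplied by $p^{\langle\mu,\rho\rangle}(\deg\mu)^{-1/2}\leq1$.  Expanding the numerator in the definition of $P_\mu$ writes it as a sum of $2^{n(n-1)/2}$ Weyl characters of highest weights $\mu+O(1)$, with coefficients of absolute value at most $1$.  This bounds $\widehat h_\mu$.  The coefficient of $z_\kappa$ in $h_\mu$ is a Fourier coefficient of $\widehat h_\mu$ on the compact torus, and it vanishes unless $\kappa\leq\mu$.
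\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

Suppose $X_\lambda\neq X^G_\lambda$.  The difference of their traces has the form $L(h)=\sum_ic_i\widehat h(x_i)$, with distinct characters $x_i$ and $c_1\neq0$.  For $\mu\neq0$ we have $h_\mu(1)=0$, so $|L(h_\mu)|\leq d_\lambda\|a-a^G\|_\mu$.  Thus $L(h_\mu)\to0$.

Choose $h\in\HH$ with $\widehat h(x_1)=1$ and $\widehat h(x_i)=0$ for $i>1$.  If $\kappa\neq0$ is supported at a large prime $p$, then $h*h_\kappa$ is a combination of finitely many $h_{\mu\oplus\kappa}$, with fixed coefficients.  Hence $c_1\widehat h_\kappa(x_1)=L(h*h_\kappa)$ tends to $0$ as $p\to\infty$, uniformly in $\kappa$.

Now we use the identity behind the amplifier of \cite{IS}.  For $\theta=(1,0,\dots,0,-1)$ at $p$, we have
$$
h_\theta*h_\theta=h_0+\sum_{0\neq\kappa\leq2\theta}c_{\kappa,p}\,h_\kappa ,
$$
and $|c_{\kappa,p}|\leq\tau(\theta)^2$ by orthonormality.  Applying $x_1$ gives $o(1)=1+o(1)$, a contradiction. \qed

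\section{A uniform bound for orbital integrals}\label{local}

\subsection{Statement}

In this section the group is ${\rm SL}_n(\Q_p)$.  Let $f\in\Z_p[x]$ be monic and separable of degree $n$, with $f(0)=(-1)^n$.  Let $\gamma\in K_p$ be its companion matrix, and let $e$ be the valuation of its discriminant.

\begin{prop}\label{orb}
There is a constant $C'$, depending only on $n$, such that for all $\mu$
$$
\OO_\gamma(\mathbb I_{K_p\varpi^\mu K_p})\leq C'(1+|\mu|+e)^{C'}\,p^{\langle\mu,\rho\rangle}\,\OO_\gamma(\mathbb I_{K_p}).
$$
\end{prop}

The power of $p$ is the one suggested by the dimension formula for affine Springer fibers in groups \cite{Bou}.  The general uniform bounds of \cite{ST} lose a further power of $p$ depending on the group, which we cannot afford.

\begin{cor}\label{orbz}
If $e\leq e_0$, then $|\OO_\gamma(z_\mu)|\leq(1+|\mu|)^{C''}\OO_\gamma(\mathbb I_{K_p})$, where $C''$ depends only on $n$ and $e_0$.
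\end{cor}

\begin{proof}
The function $z_\mu$ is supported on the double cosets with $\kappa\leq\mu$, and its $L^2$-norm is at most $n!$ by the Plancherel formula.  So $|z_\mu|\leq n!\,p^{-\langle\kappa,\rho\rangle}$ on $K_p\varpi^\kappa K_p$.  For $\mu\neq0$, sum the proposition over $\kappa$.  The case $\mu=0$ is trivial.
\end{proof}

\subsection{Proof of Proposition \ref{orb}}

\subsubsection{Unfolding}
This step is the usual unfolding against a Tate integral; cf.~\cite{JZ}, \cite{Yun}.  Let $A=\Q_p[x]/(f)$ and $R=\Z_p[x]/(f)$.  Normalize the measure $dy$ on $A$ by $\vol(R)=1$, and put $d^\times y=dy/|{\rm N}y|$.  Let $\ell:A\to\Q_p$ be the coefficient of $x^{n-1}$.  The pairing $\ell(yz)$ is perfect on $R$, so the dual of a lattice $\Lambda\subset A$ has volume $\vol(\Lambda^\vee)=\vol(\Lambda)^{-1}$.

Let $\mathcal L_\mu$ be the set of lattices $\Lambda$ such that $\vol(\Lambda)\in|{\rm N}A^\times|$ and the matrix of multiplication by $x$ on $\Lambda$ lies in $K_p\varpi^\mu K_p$.  The group of elements of norm $1$ is cocompact in the group of $y$ with $|{\rm N}y|=1$.  Hence, up to a positive factor independent of $\mu$, our orbital integral equals
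$$
I_\mu=\sum_{\Lambda\in A^\times\backslash\mathcal L_\mu}\vol({\rm Stab}\,\Lambda)^{-1}.
$$
We have $\ell(y\Lambda)\subseteq\Z_p$ if and only if $y\in\Lambda^\vee$, and $\vol(y\Lambda)\,d^\times y$ is the uniform probability measure on $\Lambda^\vee$.  It follows that
\begin{equation}\label{unfold}
I_\mu=\sum_{\Lambda\in\mathcal L_\mu,\ \ell(\Lambda)\subseteq\Z_p}\vol(\Lambda).
\end{equation}
The term $\Lambda=R$ shows that $I_0\geq1$.

\subsubsection{Truncation}
Let $\iota_1,\dots,\iota_n$ be the homomorphisms $A\to\overline\Q_p$, and let $M_j$ be the maximum of $|\iota_j|$ on $\Lambda^\vee$.  The determinant of the $\iota_j$ on a basis of $\Lambda^\vee$ has absolute value $p^{-e/2}\vol(\Lambda)^{-1}$, so $\prod M_j\geq p^{-e/2}\vol(\Lambda)^{-1}$.  For a uniformly distributed $y\in\Lambda^\vee$, the probability that $|\iota_j(y)|\leq p^{-n}M_j$ is at most $p^{-n}\leq1/(2n)$.  So $\vol(y\Lambda)\geq p^{-e/2-n^2}$ with probability at least $1/2$.  At the cost of a factor $2$, we may therefore restrict (\ref{unfold}) to the lattices with
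\begin{equation}\label{trunc}
\vol(\Lambda)\geq p^{-e/2-n^2}.
\end{equation}

\subsubsection{Counting}
Let $A_i$ be the span of $1,x,\dots,x^{i-1}$, and $\Lambda_i=\Lambda\cap A_i$.  The image of $\Lambda_i$ in $A_i/A_{i-1}$ is generated by $p^{-t_i}x^{i-1}$ for some integer $t_i$.  Put $s_i=t_{i+1}-t_i$.  For a lattice occurring in (\ref{unfold}) we have
\begin{equation}\label{volume}
t_n\leq0,\qquad \vol(\Lambda)=p^{\,nt_n-\sum_{i<n}is_i}.
\end{equation}
For $0\leq j\leq i\leq n-1$, let $m(i,j)$ be the least valuation of a $j\times j$ minor of $x:A_i\to A_{i+1}$, computed in bases of $\Lambda_i$ and $\Lambda_{i+1}$.  By convention $m(i,0)=0$.  As the $\Lambda_i$ are saturated in $\Lambda$, we have
\begin{equation}\label{minors}
-(\mu_1+\dots+\mu_j)\leq m(i,j)\leq-(\mu_{n-j+1}+\dots+\mu_n).
\end{equation}

Fix all the $t_i$ and $m(i,j)$, and put $\beta_i=\sum_jm(i,j)$.  Then $\Lambda_1$ is determined.  Let us count the choices of $\Lambda_{i+1}$ when $\Lambda_i$ is given.  There are bases $y_1,\dots,y_{i-1}$ of $\Lambda_{i-1}$ and $v_1,\dots,v_i$ of $\Lambda_i$ such that $xy_j=p^{a_j}v_j$ and $a_1+\dots+a_j=m(i-1,j)$.  Choose $y_i\in\Lambda_i$ with leading term $p^{-t_i}x^{i-1}$.  Then $\Lambda_{i+1}=\Lambda_i+\Z_pv$, where
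$$
xy_i=p^{s_i}v+w_1v_1+\dots+w_iv_i ,
$$
and $\Lambda_{i+1}$ is determined by $w\in\Q_p^i/p^{s_i}\Z_p^i$.  Consider the minors with columns $y_1,\dots,y_{j-1},y_i$, and with rows $v_1,\dots,v_{j-1}$ together with either $v_j$ or $v$.  They show that
$$
\min({\rm val}(w_j),s_i)\geq m(i,j)-m(i-1,j-1)\qquad(1\leq j\leq i).
$$
So there are at most $p^{is_i-\beta_i+\beta_{i-1}}$ choices of $\Lambda_{i+1}$, and at most $p^{\sum is_i-\beta_{n-1}}$ choices of $\Lambda$.  By (\ref{volume}) and (\ref{minors}), their total contribution to (\ref{unfold}) is at most $p^{-\beta_{n-1}}\leq p^{\langle\mu,\rho\rangle}$.

Finally, $s_i\geq m(i,1)\geq-|\mu|$.  Together with (\ref{trunc}) and (\ref{volume}), this shows that every $t_i$ is $O(1+|\mu|+e)$.  The $m(i,j)$ are $O(|\mu|)$.  The number of possible $t_i$ and $m(i,j)$ is therefore polynomial in $1+|\mu|+e$, and the proposition follows. \qed

\section{Construction of rational conjugacy classes}\label{classes}

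\subsection{Admissible classes}

\begin{defn}\label{adm}
Let $\nu\neq0$.  A regular class $\gamma$ in $G(\Q)$ is {\em $\nu$-admissible} if
\begin{enumerate}
\item[(a)] $\OO_\gamma(z_\nu)\neq0$;
\item[(b)] $\OO_\gamma(z_\mu)=0$ unless $\mu$ has the form $\nu\oplus\kappa$;
\item[(c)] $|\OO_\gamma(z_{\nu\oplus\kappa})|\leq\tau(\kappa)\,|\OO_\gamma(z_\nu)|$ for all such $\kappa$.
\end{enumerate}
\end{defn}

For each $\nu$ there are finitely many such classes.  A class is $\nu$-admissible for at most one $\nu$, and then its inverse is $\nu^*$-admissible.

Let $T$ be the diagonal torus of ${\rm SU}(n)$, with its Haar probability measure.  Let $T_Y$ be the set of ${\rm diag}(x_1,\dots,x_n)\in T$ such that $\prod_{k\neq j}|x_j-x_k|\geq Y^{-1/50}$ for all $j$.  For fixed $j$, the ratios $x_k/x_j$ are independent and uniform on the circle, so the power $-1/2$ of this product is integrable.  Hence
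\begin{equation}\label{bad}
\vol(T\setminus T_Y)\ll Y^{-1/100}.
\end{equation}

\begin{prop}\label{exist}
Suppose that $C$ and $p_0$ are large in terms of $n$, and that $S$ contains the primes up to $p_0$.  Let $Y=Y(\nu)$ be large in terms of $G,K,S$.  Then for every $t\in T_Y$ there is a $\nu$-admissible class which is conjugate in $G(\R)$ to an element $t'\in T$ with $|t-t'|\ll Y^{-3/100}$.
\end{prop}

We will first construct the characteristic polynomial
$$
f=\sum_{i=0}^n(-1)^ic_ix^{n-i},\qquad c_0=c_n=1,\quad c_{n-i}=\overline{c_i}.
$$
The free coefficients are the $c_i\in E$ with $1\leq i<n/2$.  For $p\in\PP$ we embed $E$ in $\Q_p$ by means of $\mathfrak p$.

\subsection{Local conditions on the polynomial}\label{conditions}

\subsubsection{The real place}
Let $c(t)\in\CC^{(n-1)/2}$ be the free coefficients of the characteristic polynomial $f_t$ of $t$.  Differentiating $f_t(x_j)=0$ shows that the inverse of the derivative of $c$ has norm $O(Y^{1/50})$ on $T_Y$.  The second derivatives of $c$ are bounded.  We impose the condition
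\begin{equation}\label{real}
|c_i-c_i(t)|\leq r:=Y^{-1/20}\qquad(1\leq i<n/2).
\end{equation}
Since $r=o(Y^{-2/50})$, the inverse function theorem then gives $f=f_{t'}$ with $|t-t'|\ll rY^{1/50}=Y^{-3/100}$.

\subsubsection{The primes in $S$}
For each $p\in S$ choose a regular semi-simple element of $K_p$.  At one prime $p_1\in S$, choose it in an anisotropic maximal torus, and so close to $1$ that all its stable conjugates are conjugate into $K_{p_1}$.  This is possible because the embeddings of that torus in its stable class fall into finitely many conjugacy classes.  These properties persist under small changes of the characteristic polynomial.  Thus $f$ comes from such elements as soon as the $c_i$ lie in certain integral residue classes modulo an integer $M$.  Here $M$ is composed of primes of $S$, and it does not depend on $\nu$ or $t$.

\subsubsection{The primes dividing $Y$}
Put $N_{p,i}=\nu_{p,1}+\dots+\nu_{p,i}$.  We require $c_i$ to lie in the fractional ideal
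$$
L_i=\prod_{p\mid Y}\mathfrak p^{-N_{p,i}}\,\overline{\mathfrak p}^{\,-N_{p,n-i}}\qquad(1\leq i<n/2).
$$
Since $N_{p,i}+N_{p,n-i}\geq|\nu_p|$, we have $[L_i:\mathcal O_E]\geq Y$.  For $p\mid Y$ and $1\leq i\leq n-1$, let $u_i\in\F_p$ be the reduction of $p^{N_{p,i}}c_i$.  The pair $(u_i,u_{n-i})$ identifies $L_i/pL_i$ with $\F_p^2$.

Let $U_p$ be the variety over $\F_p$ of tuples $(y_1,\dots,y_n)$ with product $1$, such that $y_j\neq y_k$ whenever $j\neq k$ and $\nu_{p,j}=\nu_{p,k}$.  Define $U_p\to\A^{n-1}$ as follows.  If $\{a+1,\dots,b\}$ is a maximal interval on which $\nu_p$ is constant, and $a<i\leq b$, then
$$
u_i=y_1\cdots y_a\cdot e_{i-a}(y_{a+1},\dots,y_b),
$$
where $e_j$ denotes an elementary symmetric function.  This map is the quotient by a free action of a product of symmetric groups, followed by an open immersion.  So it is \'etale.

We require that $(u_i)$ lie in the image of $U_p(\F_p)$.  Then each side of the Newton polygon of $f$ has a residual polynomial with distinct roots, all in $\F_p^\times$.  By Hensel's lemma, $f$ has $n$ distinct roots in $\Q_p$, of absolute values $p^{\nu_{p,j}}$.

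\subsection{Choice of the coefficients}

\begin{lemma}\label{poly}
For large $Y$, there is a polynomial $f$ satisfying all the conditions of subsection \ref{conditions}, whose discriminant has valuation at most $e_0$ at every $p\in\PP$ not dividing $Y$.  Here $e_0$ depends only on $n$.
\end{lemma}

\begin{proof}
The discriminant is a non-zero integral polynomial in $c_1,\dots,c_{n-1}$, of degree at most $D=2n$.  Call $p\in\PP$ {\em small} if $p\nmid Y$ and $p^{4D}\leq Y^{1/100}$.  We choose $c_1,c_2,\dots$ in turn, subject to (\ref{real}), to $c_i\in L_i$, and to the congruences modulo $M$.  After $i$ steps we want the following to hold.
\begin{enumerate}
\item[(A)] For $p\mid Y$, the fiber of $U_p$ over the $2i$ coordinates chosen so far has an $\F_p$-point.
\item[(B)] For small $p$, the discriminant, as a polynomial in the remaining $n-1-2i$ variables, has a coefficient of valuation at most $4Di$.
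\end{enumerate}
Both hold for $i=0$, since $p>p_0$.  Suppose they hold after $i-1$ steps.

\smallskip

{\em Equidistribution.}  For $p\mid Y$ let $W$ be the fiber in (A).  It is \'etale over an affine space $\A^k$, and its degree is bounded in terms of $n$.  Being smooth with a rational point, it has a geometrically irreducible component defined over $\F_p$.  So $\#W(\F_p)\geq p^k/2$ by the Lang--Weil estimate \cite{LW}.  Let $\omega_p$ be the image of the uniform probability measure on $W(\F_p)$ under $(u_i,u_{n-i})$.

Every non-trivial Fourier coefficient of $\omega_p$ is $O(p^{-1/2})$.  Indeed, given a non-zero linear form, cover $\F_p^k$ by $p^{k-1}$ parallel lines on which it is not constant.  The preimage of each line in $W$ is a curve of bounded degree, and the form is a non-constant function of degree less than $p$ on each geometric component.  By Weil's bound, in the form of \cite{Bo}, Theorem 6, the additive character sum over this curve is $O(p^{1/2})$.

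Write $L=L_i$, and put $w(c)=\prod_{p\mid Y}p^2\omega_p(c)$ for $c\in L$.  Fix a smooth $\psi\geq0$ on $\CC$, supported in the unit disc, with integral $1$.  We claim that, uniformly for $q\leq Y^{1/50}$ prime to $Y$ and $b\in L$,
\begin{equation}\label{poisson}
\sum_{c\in b+qL}\psi\Big(\frac{c-c_i(t)}{r}\Big)\,w(c)=\frac{r^2}{{\rm covol}(qL)}\,(1+o(1)).
\end{equation}
Let $Q$ be the product of the primes dividing $Y$, so that $Q\leq Y^{1/2}$.  Apply Poisson summation.  The frequencies $\xi$ run over the dual lattice $(QqL)^\vee$, and $\xi=0$ gives the main term.  For $\xi\neq0$, let $Q'$ be the least divisor of $Q$ such that $\xi\in(Q'qL)^\vee$.  The corresponding Fourier coefficient of $w$ is $\ll Y^\epsilon Q'^{-1/2}$.  The fractional ideals of $E$ have finitely many shapes, so $|\xi|\gg Y^{1/2}/(Q'q)$.  In particular, the frequencies are $\gg1/q$ apart.  The relative error in (\ref{poisson}) is therefore
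$$
\ll Y^{-1/4+\epsilon}\sum_{\xi\neq0}(q|\xi|)^{1/2}|\widehat\psi(r\xi)|
\ll Y^{-1/4+\epsilon}(q/r)^{5/2}\leq Y^{-3/40+\epsilon},
$$
which proves the claim.

\smallskip

{\em Sieving.}  A primitive polynomial of degree at most $D$ in one variable over $\Z_p$ has valuation $\geq2D$ on a set of measure at most $Dp^{-2}$.  To see this, factor it into primitive linear forms over $\overline\Z_p$; one of them must have valuation $\geq2$.  Applying this twice, a primitive polynomial of degree at most $D$ in two variables has valuation $\geq4D$ on a set of measure at most $2Dp^{-2}$.  Apply this to a suitable coefficient of the discriminant, viewed as a polynomial in $(c_i,c_{n-i})$ and divided by its content.  We find that (B) persists at a small prime $p$ if $c_i$ avoids a proportion at most $2Dp^{-2}$ of the classes in $L/p^{4D}L$.

Use (\ref{poisson}) with $q=M$, and with $q=Mp^{4D}$ for each small $p$.  In the prescribed class modulo $M$, the excluded values carry a proportion at most $\sum_{p>p_0}4Dp^{-2}<1$ of the total weight.  So some $c_i$ of positive weight is not excluded.  Positivity of the weight gives (\ref{real}) and (A).  This completes the inductive step.

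\smallskip

At the end, (A) is the required condition at the primes dividing $Y$; in particular $f$ is separable.  By (B), its discriminant has valuation at most $2Dn$ at the small primes.  Moreover $Y^{nD}{\rm disc}(f)$ is a non-zero element of $\mathcal O_E$ of absolute value $O(Y^{nD})$.  So the valuation is also bounded in terms of $n$ at the primes $p\nmid Y$ with $p>Y^{1/(400D)}$.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}

Take $f$ as in Lemma \ref{poly}.  At each place we choose an element $\gamma_v\in G(\Q_v)$ with characteristic polynomial $f$.  At the real place take $t'$, and at $p\in S$ take an element as in subsection \ref{conditions}.  At $p\mid Y$ take a diagonal matrix, and at the other primes of $\PP$ take the companion matrix.  At an inert prime $p\notin S$ we may take $\gamma_p\in K_p$.  Indeed, the cyclic matrices over $\overline\F_p$ with a given characteristic polynomial form one conjugacy class, along which the characteristic polynomial map is smooth, so Lang's theorem and Hensel's lemma apply.

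The quasi-split inner form of $G$ has a rational element with characteristic polynomial $f$ (\cite{Ko82}, Theorem 4.1).  Let $T_0$ be its centralizer, and $\Gamma={\rm Gal}(\overline\Q/\Q)$.  By \cite{Ko86}, Theorem 6.6, the element $(\gamma_v)$ is $G(\A)$-conjugate to an element of $G(\Q)$ if and only if a certain character of $\pi_0(\widehat T_0^{\,\Gamma})$ is trivial.  Since $H^1(\Q_{p_1},G)=1$, we may twist $\gamma_{p_1}$ within its stable class by any element of $H^1(\Q_{p_1},T_0)$.  Such an element is a character of the finite group $\widehat T_0^{\,\Gamma_{p_1}}$, and twisting multiplies the obstruction by its restriction to the subgroup $\widehat T_0^{\,\Gamma}$.  So the obstruction can be removed.  (This use of an anisotropic place is due to Kottwitz \cite{Ko88}; compare \cite{H09}, \S8.4.)  The new $\gamma_{p_1}$ is still conjugate into $K_{p_1}$.

Let $\gamma$ be the resulting rational class.  Its orbital integrals are products of local ones, and the factors at $p\notin\PP$ are positive.  At $p\mid Y$, the element $\gamma$ is split and regular, so its orbital integral is a non-zero multiple of the constant term at $\varpi^{\nu_p}$.  For $z_{\mu_p}$ this is non-zero exactly when $\mu_p=\nu_p$.  At the remaining primes of $\PP$ we apply Corollary \ref{orbz}.  Thus $\gamma$ is $\nu$-admissible, provided that $C\geq C''$. \qed

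\section{Two interpolation lemmas}\label{interp}

From now on $n>1500$.

\subsection{The geometric side}

Let $\delta$ be a function supported on the $\nu$-admissible classes, and put $b(\gamma)=\delta(\gamma)\OO_\gamma(z_\nu)$.  We say that $\delta$ has {\em size at most $s$} if
\begin{enumerate}
\item[(i)] for every function $\varepsilon$ with $|\varepsilon|\leq1$,
$$
\sum_{d_\lambda\leq Y(\nu)^5}\Big|\sum_\gamma\varepsilon(\gamma)\,b(\gamma)\,\chi_\lambda(\gamma)\Big|^2\leq s^2;
$$
\item[(ii)] $\sum_\gamma|b(\gamma)\chi_\lambda(\gamma)|\leq s$ for every $\lambda$.
\end{enumerate}
These conditions are convex.  They are preserved if $\nu$ and $\delta$ are replaced by $\nu^*$ and $\delta^*(\gamma)=\overline{\delta(\gamma^{-1})}$.

\begin{lemma}\label{geom}
Let $Y=Y(\nu)$ be large, and let $(r_\lambda)$ be a vector indexed by the weights with $d_\lambda\leq Y^4$.  There is a function $\delta$ on the $\nu$-admissible classes, of size at most $C_0\|r\|_2$, such that $J_\lambda(\delta,z_\nu)=r_\lambda$ for all these weights.  Here $C_0=4\sqrt{n!}$.
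\end{lemma}

\begin{proof}
Let $\Delta$ be the Weyl denominator divided by $\sqrt{n!}$.  The functions $A_\lambda=\Delta\chi_\lambda$ are orthonormal on $T$.  They are bounded by $\sqrt{n!}$, and have Lipschitz constant $O(1+\|\lambda\|)$.

For $t\in T_Y$, choose a class $\gamma(t)$ and an element $t'$ as in Proposition \ref{exist}.  There are finitely many possibilities for $t'$, so the choice can be made measurably.  Put $A'_\lambda(t)=A_\lambda(t')$ on $T_Y$, and $A'_\lambda=0$ elsewhere.  By (\ref{countlambda}) and (\ref{bad}),
$$
\sum_{d_\lambda\leq Y^5}\|A'_\lambda-A_\lambda\|_2^2\ll Y^{15/n}\big(Y^{-1/100}+Y^{10/(n-1)-6/100}\big),
$$
which tends to $0$ because $n>1500$.  So for large $Y$, the Gram matrix of the $A'_\lambda$ with $d_\lambda\leq Y^5$ has its eigenvalues in $[1/4,4]$.  Extend $r$ by zero to these weights.  There is then a function $F\in L^2(T)$ with $\int FA'_\lambda=r_\lambda$ and $\|F\|_2\leq2\|r\|_2$.  Define $\delta$ by
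$$
b(\gamma)=\int_{\{t\in T_Y\,:\,\gamma(t)=\gamma\}}F(t)\,\Delta(t')\,dt .
$$
For every $\lambda$ and $\varepsilon$ we have
$$
\sum_\gamma\varepsilon(\gamma)b(\gamma)\chi_\lambda(\gamma)=\int_{T_Y}\varepsilon(\gamma(t))\,F(t)\,A'_\lambda(t)\,dt .
$$
Taking $\varepsilon=1$ gives the required values.  The bound on the Gram matrix gives (i) with $s=2\|F\|_2$, and the bound on $|A'_\lambda|$ gives (ii) with $s=\sqrt{n!}\,\|F\|_2$.
\end{proof}

\subsection{The spectral side}

We use the following result (\cite{Ka}, \S3).

\begin{theorem}[Kane]\label{kane}
Let $\Omega$ be a path-connected space with a Borel probability measure.  Let $\mathcal V$ be a real vector space of bounded continuous functions of mean zero, of finite dimension $k>0$.  Suppose that $\sup F\leq B\,|\inf F|$ for all $F\in\mathcal V$.  Then for every integer $m>(k-1)(B+1)$ there are points $x_1,\dots,x_m\in\Omega$ with $\sum_iF(x_i)=0$ for all $F\in\mathcal V$.
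\end{theorem}

Let $\HH[m]$ be the span of the $z_\mu$, or equivalently of the $h_\mu$, with $Y(\mu)^2\leq m$.

\begin{lemma}\label{spec}
Let $m$ be an integer which is large in terms of $n$, and let $\sigma$ be a nearly tempered character.  Let $L$ be a Hermitian linear form on $\HH[m]$ with $L(z_0)=0$ and $|L(z_\mu)|\leq m^{2/3}$.  Then there is a multiset $X$, consisting of $\sigma$ and $m-1$ tempered characters, such that
$$
\sum_{x\in X}\widehat h(x)=m\,h(1)+L(h)\qquad(h\in\HH[m]).
$$
\end{lemma}

\begin{proof}
All sums are over $Y(\mu)^2\leq m$, so by (\ref{countmu}) they have $O(m^{1/4+\epsilon})$ terms.  Consider the function on $\Omega$
$$
\varphi=m+\sum_\mu\big(L(h_\mu)-\widehat h_\mu(\sigma)\big)\,\overline{\widehat h_\mu}.
$$
It is real, because $L$ and $\sigma$ are Hermitian.  By orthonormality,
\begin{equation}\label{moments}
\int\widehat h\,\varphi\,dx=m\,h(1)+L(h)-\widehat h(\sigma)\qquad(h\in\HH[m]).
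\end{equation}
In particular $\int\varphi\,dx=m-1$.  Since $\sigma$ is nearly tempered, we have
\begin{equation}\label{nearly}
|\widehat z_\mu(\sigma)|\leq\tau(\mu)Y(\mu)^{1/2}.
\end{equation}
Lemma \ref{bases} now gives $|\varphi-m|\ll m^{1/4+2/3+\epsilon}=o(m)$.  Thus $d\omega=\varphi\,dx/(m-1)$ is a probability measure with $d\omega\geq dx/2$.

Let $\mathcal V$ be the space of real functions $\widehat h$, for $h\in\HH[m]$, with mean zero for $\omega$.  Put $Q=\sum_\mu\tau(\mu)^2\ll m^{1/4+\epsilon}$.  For $F\in\mathcal V$, the Cauchy--Schwarz inequality gives
$$
\|F\|_\infty^2\leq Q\int F^2dx\leq2Q\,\|F\|_\infty\int|F|\,d\omega\leq4Q\,\|F\|_\infty\,|\inf F| .
$$
So Theorem \ref{kane} applies with $k\leq Q$ and $B=4Q$, and it gives $m-1$ points whose average agrees with $\omega$ on $\HH[m]$.  (If $\mathcal V=0$, any points will do.)  We conclude by (\ref{moments}).
\end{proof}

\section{Proof of the main theorem}\label{final}

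We shall construct a spectrum $X'$ with $\sigma_\lambda\in X'_\lambda$, an integer $N$, and a function $\delta=\sum_{\nu\neq0}\delta_\nu$, such that
\begin{equation}\label{goal}
\sum_{x\in X'_\lambda}\widehat z_\mu(x)-Nd_\lambda\,z_\mu(1)=J_\lambda(\delta,z_\mu)
\end{equation}
for all $\lambda$ and $\mu$.  Each $\delta_\nu$ will be supported on the $\nu$-admissible classes, and will satisfy
\begin{equation}\label{hyp}
\delta_{\nu^*}=\delta_\nu^*,\qquad \delta_\nu\ \mbox{has size at most}\ C_1Y(\nu)^{5/2}.
\end{equation}
Note that $J_\lambda(\delta,z_\mu)$ involves only the $\delta_\nu$ with $\mu=\nu\oplus\kappa$ for some $\kappa$.

\subsection{Choice of constants}

\begin{lemma}\label{feedback}
Suppose $\delta_\nu$ has size at most $s$, and $\mu=\nu\oplus\kappa$.  Then $|J_\lambda(\delta_\nu,z_\mu)|\leq\tau(\kappa)s$ for every $\lambda$, and
$$
\Big(\sum_{d_\lambda\leq Y(\mu)^4}|J_\lambda(\delta_\nu,z_\mu)|^2\Big)^{1/2}\leq C_2\,\tau(\kappa)\,Y(\kappa)^{1/2}s ,
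$$
where $C_2\geq1$ depends only on $n$.
\end{lemma}

\begin{proof}
By Definition \ref{adm}, on the support of $\delta_\nu$ we have $\OO_\gamma(z_\mu)=\tau(\kappa)\varepsilon(\gamma)\OO_\gamma(z_\nu)$ with $|\varepsilon|\leq1$.  The first assertion follows from (ii).  If $Y(\mu)^4\leq Y(\nu)^5$, the second follows from (i).  Otherwise $Y(\nu)<Y(\kappa)^4$, so $Y(\mu)^4<Y(\kappa)^{20}$.  Then the sum has $O(Y(\kappa))$ terms by (\ref{countlambda}), and we use the first assertion.
\end{proof}

By (\ref{countlambda}), there is a constant $C_3=C_3(n)$ such that for all $\mu$
\begin{equation}\label{C3}
3\,\tau(\mu)\,Y(\mu)^2\cdot\#\{\lambda:d_\lambda\leq Y(\mu)^2\}^{1/2}\leq C_3\,Y(\mu)^{5/2}.
\end{equation}
Put $C_1=2C_0C_3$.  The series $\sum_\kappa\tau(\kappa)Y(\kappa)^{-2}$ is a convergent Euler product over $\PP$.  So by enlarging $p_0(n)$ we may assume
\begin{equation}\label{small}
\sum_{\kappa\neq0}\tau(\kappa)\,Y(\kappa)^{-2}\leq\frac1{2C_0C_2}.
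\end{equation}
Finally, choose $N$ so large that Lemma \ref{geom} holds for $Y^2>N$, that Lemma \ref{spec} holds for $m\geq N$, and that $N^{2/3}\geq2C_1$.

\subsection{The induction}

The multiset $X'_\lambda$ will be defined from the $\delta_\nu$ with $Y(\nu)^4<d_\lambda$.  The function $\delta_\mu$ will be defined from the $\delta_\nu$ with $Y(\nu)<Y(\mu)$, and from the $X'_\lambda$ with $Nd_\lambda<Y(\mu)^2$.  The latter depend only on $\delta_\nu$ with $Y(\nu)<Y(\mu)^{1/2}$.  So the construction is an induction on $Y(\mu)$.

\subsubsection{Definition of $X'_\lambda$}
Put $m=Nd_\lambda$, and define a linear form on $\HH[m]$ by
$$
L_\lambda(z_\mu)=\begin{cases}J_\lambda(\delta,z_\mu)&\mbox{if }Y(\mu)^4<d_\lambda,\\ 0&\mbox{otherwise.}\end{cases}
$$
It is Hermitian by (\ref{hyp}), and $L_\lambda(z_0)=0$.  In the first case, Lemma \ref{feedback} and (\ref{small}) give
$$
|L_\lambda(z_\mu)|\leq C_1Y(\mu)^{5/2}\sum_\kappa\tau(\kappa)Y(\kappa)^{-5/2}\leq2C_1d_\lambda^{5/8}\leq m^{2/3}.
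$$
Let $X'_\lambda$ be the multiset given by Lemma \ref{spec} for $L_\lambda$ and $\sigma_\lambda$.  It has $Nd_\lambda$ elements.

\subsubsection{Definition of $\delta_\mu$}
Write $Y=Y(\mu)$.  If $Y^2\leq N$, put $\delta_\mu=0$.  Suppose $Y^2>N$.  Let $D_\lambda(\mu)$ be the left side of (\ref{goal}) if $Nd_\lambda<Y^2$, and $0$ otherwise.  By Lemma \ref{bases} and (\ref{nearly}), we have $|D_\lambda(\mu)|\leq3\tau(\mu)Y^2$.  For $d_\lambda\leq Y^4$ put
$$
r_\lambda(\mu)=D_\lambda(\mu)-\sum_{\substack{\mu=\nu\oplus\kappa\\ \nu,\kappa\neq0}}J_\lambda(\delta_\nu,z_\mu).
$$
By (\ref{C3}), Lemma \ref{feedback} and (\ref{small}),
$$
\|r(\mu)\|_2\leq C_3Y^{5/2}+C_1C_2Y^{5/2}\sum_{\kappa\neq0}\tau(\kappa)Y(\kappa)^{-2}\leq\frac{C_1}{C_0}\,Y^{5/2}.
$$
Lemma \ref{geom} gives a function $\delta_\mu$ of size at most $C_1Y^{5/2}$ with $J_\lambda(\delta_\mu,z_\mu)=r_\lambda(\mu)$.

The data already constructed are Hermitian, so $r_\lambda(\mu^*)=\overline{r_\lambda(\mu)}$.  Hence $\delta_\mu^*$ solves the same problem for $\mu^*$.  If $\mu\neq\mu^*$, we make the construction for one member of the pair and put $\delta_{\mu^*}=\delta_\mu^*$.  If $\mu=\mu^*$, we replace $\delta_\mu$ by $(\delta_\mu+\delta_\mu^*)/2$.  In both cases (\ref{hyp}) holds, and
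\begin{equation}\label{solved}
J_\lambda(\delta,z_\mu)=D_\lambda(\mu)\qquad(d_\lambda\leq Y(\mu)^4).
\end{equation}
With the same definition of $D_\lambda(\mu)$, this also holds when $Y(\mu)^2\leq N$, since both sides then vanish.

\subsection{Conclusion}

Let us check (\ref{goal}).  Write $Y=Y(\mu)$.  There are three cases.
\begin{enumerate}
\item[(1)] If $Nd_\lambda<Y^2$, then (\ref{goal}) is (\ref{solved}).
\item[(2)] If $Nd_\lambda\geq Y^2$ and $d_\lambda\leq Y^4$, then the left side is $L_\lambda(z_\mu)=0$, and the right side is $0$ by (\ref{solved}).
\item[(3)] If $d_\lambda>Y^4$, then $z_\mu\in\HH[Nd_\lambda]$, and the left side is $L_\lambda(z_\mu)=J_\lambda(\delta,z_\mu)$.
\end{enumerate}
The $z_\mu$ span $\HH$, so $X'$ satisfies a trace formula with coefficients $a'=N\,\mathbb I_{\{1\}}+\delta$.

Let $X''_\lambda$ consist of the contragredients of the members of $X'_{\lambda^*}$, where $V_{\lambda^*}$ is the dual of $V_\lambda$.  Then $X''$ satisfies a trace formula with coefficients $a'(\gamma^{-1})=\overline{a'(\gamma)}$.  Put $X=X^G\sqcup X'\sqcup X''$.  This spectrum contains $X^G$ and the $\sigma_\lambda$, and it satisfies a trace formula with the real coefficients
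$$
a=a^G+2N\,\mathbb I_{\{1\}}+2\,{\rm Re}\,\delta .
$$
Condition (ii) for $\lambda=0$, together with Definition \ref{adm} and (\ref{small}), gives
$$
\sum_\gamma|\delta(\gamma)\,\OO_\gamma(z_\mu)|\leq2C_1Y(\mu)^{5/2}.
$$
Expanding $h_\mu$ by Lemma \ref{bases}, we obtain
$$
\|a-a^G\|_\mu\leq4C_1\,\tau(\mu)^2\,Y(\mu)^{5/2}\ll_nY(\mu)^3 ,
$$
as Theorem \ref{main} asserts. \qed

\end{document}
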